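\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wt}{\widetilde}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ov}{\mathsf{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
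\DeclareMathOperator{\dist}{dist}

\title[Hyperuniformity by convexity]{A short proof that the eigenvalues of i.i.d.\ matrices are hyperuniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cipolloni, Erd\H{o}s and Kolupaiev showed that the number of eigenvalues of a real or complex i.i.d.\ matrix in a bulk domain has a variance which is smaller than its mean by a power of the dimension. We give a short proof of this theorem, on all macroscopic and mesoscopic scales and with slightly better exponents. The only random matrix input is the local law for a single resolvent. The main new step is a convexity argument for the expected log-determinant of a deformed Ginibre matrix, which takes the place of Dyson Brownian motion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an $N\times N$ matrix whose entries are independent, identically distributed (i.i.d.) and centered, with variance $1/N$. By the circular law, its eigenvalues $\sigma_1,\dots,\sigma_N$ spread uniformly over the unit disk $\mathbf D$, so for $\Omega\subset\mathbf D$ the count
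\[
\mathcal N_\Omega:=\#\{i:\sigma_i\in\Omega\}
\]
is close to $N|\Omega|/\pi$. Independent points would give $\Var(\mathcal N_\Omega)\sim N$. A point process with a number variance of smaller order is called \emph{hyperuniform} \cite{TS}. The subject of this paper is the following result of Cipolloni, Erd\H{o}s and Kolupaiev \cite{CEK}.

\begin{theorem}[Informal statement]
For a real or complex i.i.d.\ matrix and a regular domain $\Omega$ in the bulk of the spectrum, $\Var(\mathcal N_\Omega)\le N^{1-q+o(1)}$ with a universal $q>0$.
\end{theorem}

The exponents in \cite{CEK} are $q=1/40$ for complex and $q=1/106$ for real matrices. The proof below gives $1/30$ and $1/40$, and like \cite{CEK} it covers domains of every mesoscopic size.

Smooth linear statistics of the eigenvalues have bounded variance \cite{CESc,CESr,CESm}, but sharp cut-offs are harder. For the two-dimensional Coulomb gas, Lebl\'e \cite{Leb} obtained a logarithmic gain over the volume order. For i.i.d.\ matrices the variance is expected to be of the order of the perimeter. Lachi\`eze-Rey \cite{LR} recently proved this, up to $N^{o(1)}$, for small mesoscopic disks after averaging over their centers. For a prescribed domain, the only earlier proof of hyperuniformity that we know of is the one in \cite{CEK}. It combines a chaos expansion for the covariance of two resolvents, new multi-resolvent local laws, and a quantitative analysis of coupled Dyson Brownian motions based on \cite{BCH}. None of these tools, and no result of \cite{CEK}, is used here.

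We now describe the argument. Girko's formula \cite{Gir} expresses a smoothed version of $\mathcal N_\Omega-N|\Omega|/\pi$ as an integral $F(X)$ of $\log|\det(X-z)|$ along a thin neighborhood of $\partial\Omega$. If $R$ is the length of $\partial\Omega$ in units of the eigenvalue spacing, the local law gives roughly $|F|\lesssim R$, and we have to gain a power of $R$. We let the entries of $X$ follow the complex Ornstein--Uhlenbeck flow for a time about $k/N$, where $k$ is a small power of $R$. The proof then has three steps.

\smallskip
\noindent\emph{The noise hardly changes $F$.} The reason is that the singular vectors of $X-z$ and $X-z'$ are almost orthogonal when $|z-z'|\gg N^{-1/2}$. We need this only in expectation, and then one integration by parts proves it.

\smallskip
\noindent\emph{Averaging over the noise removes the microscopic scale.} Let $\Xi$ be a complex Ginibre matrix. The function $A\mapsto\E\log|\det(A+\Xi)|$ is plurisubharmonic and unitarily invariant, hence \emph{convex} in the logarithms of the singular values of $A$. Two Gaussian integrals determine it up to $\cO(\log N)$. A convex function which is known up to a bounded error on a large set has a very precisely known gradient. It follows that the average of $\log|\det(X-z)|$ over the noise equals the log-determinant regularized on the scale $k/N$, up to a local constant and an error of order $k^{-1/2}$.

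\smallskip
\noindent\emph{The regularized statistic is small.} This takes one more integration by parts.

\smallskip
Several ingredients come from earlier work. From \cite{CEK} we take the idea of squeezing the indicator of $\Omega$ between functions that are smooth on a sub-microscopic scale. Adding a small Gaussian component and comparing is a standard strategy, and a complex component is added to a real matrix in \cite{CL,CEK}. The use of the Ornstein--Uhlenbeck semigroup to bound a variance is in the spirit of \cite{Cha}, and integration by parts for non-Gaussian entries goes back to \cite{KKP}. Passing from values to derivatives by convexity is Griffiths' lemma from statistical mechanics \cite{Gri}. Integral formulas for moments of Gaussian determinants are well known, see e.g.\ \cite{FK,MO}. Our bound on the least singular value follows the distance method of \cite{RV,BC}. Much stronger forms of our overlap and mesoscopic estimates, with longer proofs, are in \cite{CESm,CEHS,CEX,CEK}. To our knowledge, the use of convexity in place of Dyson Brownian motion is new.

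\subsection*{Notations and conventions}
For an $N\times N$ matrix $A$ we put $\langle A\rangle:=N^{-1}\Tr A$. Its transpose is $A^\mt$, its entrywise conjugate is $\bar A$, and $E_{ab}$ are the matrix units. We write $D(z,r)$ for an open disk, and $\|\cdot\|_p$ for the $L^p$ norm of a function or of a random variable. Integrals without a specified domain or measure are over $\C$ with respect to area. Constants in $\lesssim$ and $\sim$ depend only on the constants in the assumptions of Section~\ref{sec:main}, and $N$ is always large.

We write $A\prec b$, or $A=\cO_\prec(b)$, if $\Prob(|A|>N^\xi b)\le N^{-D}$ for all fixed $\xi,D>0$ and large $N$, uniformly in the parameters. This includes deterministic $A$. All moments of the variables below are bounded by powers of $N$. So for deterministic $b\ge N^{-C}$, the bound $A\prec b$ is equivalent to $\|A\|_p\prec b$ for every $p$. Such bounds can therefore be integrated over parameters, and they pass to expectations and conditional expectations. They also give $\E|AA'|\prec b\,\E|A'|+N^{-100}$.

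\section{Main results}\label{sec:main}

The entries of $X$ are independent copies of $N^{-1/2}\chi$, where the law of $\chi$ may depend on $N$.

\begin{assumption}\label{ass:chi}
We have $\E\chi=0$, $\E|\chi|^2=1$ and $\E|\chi|^p\le C_p$ for all $p$. Either $\E\chi^2=0$ (the \emph{complex case}) or $\chi$ is real (the \emph{real case}). Moreover, $\chi$ has a density on $\C$, respectively on $\R$, whose $L^{1+\mathfrak a}$ norm is at most $N^{\mathfrak b}$, for some fixed $\mathfrak a,\mathfrak b>0$.
\end{assumption}

We set $\tau:=\E\chi^2\in\{0,1\}$, so that terms with a factor $\tau$ occur only in the real case.

\begin{assumption}\label{ass:Omega}
For some fixed $\delta>0$ and $\alpha\in[0,1/2)$ we have $\Omega=N^{-\alpha}\wt\Omega_N\subset(1-\delta)\mathbf D$. Here $\wt\Omega_N$ is a simply connected domain of diameter $\sim1$, bounded by a $C^2$ curve whose curvature and length\footnote{The bound on the length is implicit in \cite{CEK}, where it is used to estimate the area of a tubular neighborhood of $\partial\Omega$.} are bounded uniformly in $N$.
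\end{assumption}

\begin{theorem}[Complex case]\label{theo:complex}
Let $X$ be complex, let Assumptions~\ref{ass:chi} and~\ref{ass:Omega} hold, and put $q_0=1/15$. Then for every fixed $\xi>0$ and large $N$,
\begin{equation}\label{eq:main}
\Var(\mathcal N_\Omega)\le\E\Big|\mathcal N_\Omega-\frac{N|\Omega|}{\pi}\Big|^2\le N^{1-2\alpha-q_0(1/2-\alpha)+\xi}.
\end{equation}
\end{theorem}

For real matrices the boundary has to be transversal to the real axis, as in \cite{CEK}.

\begin{assumption}\label{ass:real}
Inside a strip $|\Im z|\le d_0$, the curve $\partial\wt\Omega_N$ consists of arcs (possibly none) that cross the real axis at an angle at least $\varphi_0$. The constants $\varphi_0,d_0>0$ are fixed, and $d_0$ is small in terms of $\varphi_0$ and the curvature bound.
\end{assumption}

\begin{theorem}[Real case]\label{theo:real}
Let $X$ be real and let Assumptions~\ref{ass:chi}, \ref{ass:Omega} and~\ref{ass:real} hold. Then \eqref{eq:main} holds with $q_0=1/20$.
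\end{theorem}

\begin{remark}
\emph{(i)} These statements contain \cite[Theorems 2.4 and 2.6]{CEK}. There $q_0=1/20$ in both cases, and the real bound has the extra term $N^{1-2\alpha-1/106+\xi}$. We have not optimized $q_0$; the expected optimal value is $1$.

\emph{(ii)} The curve $\partial\Omega$ splits into $\cO(1)$ Lipschitz graphs, and in the real case those near $\R$ are graphs over the imaginary axis. Hence, for all $z\in\C$ and $r>0$,
\begin{equation}\label{eq:length}
\operatorname{length}\big(\partial\Omega\cap D(z,r)\big)\lesssim\min(r,N^{-\alpha}),\qquad
\tau\cdot\operatorname{length}\big(\partial\Omega\cap\{|\Im z|\le r\}\big)\lesssim r.
\end{equation}
The regularity of the boundary enters the proof only through \eqref{eq:length}.
\end{remark}

\section{Proof strategy}\label{sec:strategy}

We treat both cases together, with the parameters
\begin{equation}\label{eq:param}
R:=N^{1/2-\alpha},\quad \theta:=R^{-q_0/2},\quad k:=\theta^{-6},\quad \epsilon:=\theta^4,\quad \eta_0:=\frac\epsilon N,\quad t:=\log\Big(1+\frac kN\Big).
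\end{equation}
Thus $R=\theta^{-30}$ in the complex case and $R=\theta^{-40}$ in the real case. Note that $R\le N^{1/2}$, $k\le N^{1/10}$, $\epsilon\ge N^{-1/15}$, and that $k$ is a fixed positive power of $N$. Our goal is the bound $\|\mathcal N_\Omega-N|\Omega|/\pi\|_2\prec\theta R$.

\subsection{Reduction to the log-determinant}
Put $\varrho:=\theta N^{-1/2}$. Let $f_+$ and $f_-$ be the indicators of $\{\dist(\cdot,\Omega)<\varrho\}$ and $\{\dist(\cdot,\Omega^c)>\varrho\}$, convolved with a standard mollifier supported in $D(0,\varrho)$. Then $f_-\le\bm1_\Omega\le f_+$, with equality outside the tube $\mathcal T:=\{\dist(\cdot,\partial\Omega)\le2\varrho\}$. By \eqref{eq:length}, $\mathcal T$ meets a disk of radius $r\ge\varrho$ in area $\lesssim\varrho\min(r,N^{-\alpha})$. In particular $N\int(f_+-f_-)\lesssim\theta R$, so it is enough to show that
\begin{equation}\label{eq:goal}
\Big\|\sum_if(\sigma_i)-\frac N\pi\int f\Big\|_2\prec\theta R\qquad\text{for } f=f_\pm .
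\end{equation}
For $\eta\ge0$ define
\[
L_\eta(z):=\frac12\log\det\big((X-z)^*(X-z)+\eta^2\big),\qquad \phi_\eta(z):=L_\eta(z)-\frac N2|z|^2 .
\]
Girko's formula says that the variable in \eqref{eq:goal} equals $\frac1{2\pi}\int\Delta f\,\phi_0$.

We cut $\Delta f$ into microscopic pieces of integral zero. Let $\zeta_1,\zeta_2,\dots$ be a maximal $N^{-1/2}$-separated subset of $\partial\Omega$, and $D_j:=D(\zeta_j,4N^{-1/2})$. By \eqref{eq:length} there are $\lesssim R$ such points, and
\begin{equation}\label{eq:sum}
\sup_z\sum_j\frac1{1+\sqrt N|\zeta_j-z|}+\sum_j\frac\tau{1+\sqrt N|\Im\zeta_j|}\lesssim\log N .
\end{equation}
Take a smooth partition of unity $\{\omega_j\}$ on $\mathcal T$, with $\omega_j$ supported in $D(\zeta_j,3N^{-1/2})$ and $|\nabla\omega_j|\lesssim\sqrt N$. Put $\cV_j:=\omega_j\nabla f$ and $g_j:=\operatorname{div}\cV_j$. Then $\Delta f=\sum_jg_j$ and $\int g_j=0$. Since $|\nabla^nf|\lesssim\varrho^{-n}$ and $|\mathcal T\cap D_j|\lesssim\theta/N$,
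\begin{equation}\label{eq:norms}
\|\cV_j\|_1\lesssim N^{-1/2},\qquad\|\cV_j\|_\infty\lesssim\sqrt N/\theta,\qquad\|g_j\|_1\lesssim1/\theta,\qquad\|g_j\|_\infty\lesssim N/\theta^2 .
\end{equation}
In the real case we \emph{discard} the $\cO(1)$ indices with $|\Im\zeta_j|<10N^{-1/2}$. From now on $j$ runs over the remaining indices, and
\[
g:=\sum_jg_j,\qquad F_\eta(X):=\int g\,\phi_\eta,\qquad F:=F_{\eta_0},\qquad\eta_j:=\frac kN\sqrt{1-|\zeta_j|^2}.
\]
We regard $F_\eta$ as a function on all complex matrices, and note that $\|g\|_1\lesssim R/\theta$. Finally, let $\Xi$ be an $N\times N$ matrix of independent standard \emph{complex} Gaussians, independent of $X$, and set
\begin{equation}\label{eq:OU}
X_s:=\ee^{-s/2}X+\sqrt{(1-\ee^{-s})/N}\;\Xi,\qquad\text{so that}\qquad X_t=\ee^{-t/2}\Big(X+\frac{\sqrt k}N\,\Xi\Big).
\end{equation}

\subsection{The four ingredients}
The first proposition removes the sub-microscopic scales. The other three are the steps described in the introduction. Throughout, $|z|\le1-\delta/2$.

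\begin{proposition}[Regularization]\label{prop:reg}
We have $\|L_{\eta_0}(z)-L_0(z)\|_2\prec\theta^2$, both for $X$ and for $X_t$. For $X$ we also have $\|\phi_0(z)+N/2\|_2\prec1$.
\end{proposition}

\begin{proposition}[Stability under noise]\label{prop:stab}
We have $\big|\E\big[F(X)\big(F(X)-F(X_t)\big)\big]\big|\prec\theta^2R^2$.
\end{proposition}

\begin{proposition}[Averaging over the noise]\label{prop:avg}
Let $W_j(z):=\E_\Xi\log\big|\det\big(X-z+\frac{\sqrt k}N\Xi\big)\big|-L_{\eta_j}(z)$. Then $W_j(z)-W_j(z')\prec k^{-1/2}$ for $z,z'\in D_j$.
\end{proposition}

\begin{proposition}[Mesoscopic regime]\label{prop:meso}
Let $\cV_j$ be any smooth deterministic vector fields supported in $D_j$ such that $\cV_j$ and $g_j=\operatorname{div}\cV_j$ satisfy \eqref{eq:norms}. Then $\big\|\sum_j\int g_j\,\phi_{\eta_j}\big\|_2\prec\theta R$.
\end{proposition}

\subsection{Proof of Theorems \ref{theo:complex} and \ref{theo:real}}
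By Proposition~\ref{prop:reg}, the discarded indices contribute $\cO_\prec(1/\theta)$ to \eqref{eq:goal}, and $\|F_0-F\|_2\prec\theta R$ both at $X$ and at $X_t$. So we need to show that $\|F(X)\|_2\prec\theta R$. Proposition~\ref{prop:stab} and the Cauchy--Schwarz inequality give
\[
\|F(X)\|_2^2\prec\theta^2R^2+\|F(X)\|_2\big(\theta R+\|\E_\Xi F_0(X_t)\|_2\big),
\]
and it remains to prove that $\|\E_\Xi F_0(X_t)\|_2\prec\theta R$. Write $\wt z:=\ee^{t/2}z$, so that $N|\wt z|^2=(N+k)|z|^2$. By \eqref{eq:OU} and $\int g_j=0$,
\[
\E_\Xi F_0(X_t)=\sum_j\int g_j(z)\Big[\phi_{\eta_j}(\wt z)+W_j(\wt z)+\frac k2|z|^2\Big]\dif^2z .
\]
As $t\ll N^{-1/2}$, the fields $\ee^{-t/2}\cV_j(\ee^{-t/2}\,\cdot\,)$ are supported in $D_j$ and satisfy \eqref{eq:norms}. Hence the first term has $L^2$ norm $\prec\theta R$ by Proposition~\ref{prop:meso}. In the second term we may subtract $W_j(\zeta_j)$, and Proposition~\ref{prop:avg} bounds it by $k^{-1/2}R/\theta=\theta^2R$. The third term is at most $k\sum_j\|\cV_j\|_1\lesssim kRN^{-1/2}\le\theta R$. This proves \eqref{eq:goal}. \qed

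\subsection*{Outline of the paper}
Section~\ref{sec:ll} states the local law, collects its consequences and proves Proposition~\ref{prop:reg}. Section~\ref{sec:convex} contains the convexity argument. Section~\ref{sec:loop} proves Proposition~\ref{prop:meso} and the overlap bound, which is used in Section~\ref{sec:noise} to prove Proposition~\ref{prop:stab}.

\section{Local laws: set-up and consequences}\label{sec:ll}

Let $Y:=X-z$. We denote its singular values by $\lambda_1^z\le\dots\le\lambda_N^z$, and its left and right unit singular vectors by $\bm u_i^z$ and $\bm v_i^z$. For $\eta>0$ put
\[
H:=(Y^*Y+\eta^2)^{-1},\quad\wt H:=(YY^*+\eta^2)^{-1},\quad P:=\eta H,\quad\wt P:=\eta\wt H,\quad B:=Y^*\wt H=HY^* .
\]
These matrices make up the resolvent of the Hermitization,
\[
G:=\begin{pmatrix}-\ii\eta&Y\\Y^*&-\ii\eta\end{pmatrix}^{-1}=\begin{pmatrix}\ii\wt P&B^*\\B&\ii P\end{pmatrix}.
\]
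A prime always indicates the same object at a second pair of parameters $(z',\eta')$. For real $X$, entrywise conjugation of any of $H,\wt H,B$ amounts to replacing $z$ by $\bar z$. The Wirtinger derivatives $\partial_{ab},\bar\partial_{ab}$ in the entry $X_{ab}$ are
\begin{equation}\label{eq:deriv}
\begin{aligned}
\partial_{ab}H&=-BE_{ab}H,&\partial_{ab}\wt H&=-\wt HE_{ab}B,&\partial_{ab}B&=-BE_{ab}B,\\
\bar\partial_{ab}H&=-HE_{ba}B^*,&\bar\partial_{ab}\wt H&=-B^*E_{ba}\wt H,&\bar\partial_{ab}B&=PE_{ba}\wt P,
\end{aligned}
\end{equation}
and $\partial_{ab}L_\eta=\frac12B_{ba}$. Since $\partial_z=-\sum_a\partial_{aa}$, it follows that
\begin{equation}\label{eq:zderiv}
\partial_z\phi_\eta=-\tfrac12(\Tr B+N\bar z),\qquad\Delta L_\eta=2\Tr P\wt P\ge0 .
\end{equation}

\subsection{Single-resolvent local law}
Let $m=m(z,\eta)$ be the positive solution of $1/m=\eta+m+|z|^2/(\eta+m)$. Then $\ii m$ is the Stieltjes transform at $\ii\eta$ of a symmetric probability density $\rho^z$. Near $\eta=0$ and $x=0$, uniformly in $|z|\le1-\delta/2$, this equation gives $m=\sqrt{1-|z|^2}+\cO(\eta)$ and $\pi\rho^z(x)=\sqrt{1-|z|^2}+\cO(|x|)$. Define the quantiles $\gamma_i^z$ by $\int_0^{\gamma_i^z}\rho^z=i/(2N)$. The following is the only result on random matrices that we quote.

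\begin{theorem}[Local law and rigidity]\label{theo:ll}
Fix $\xi>0$. The following hold uniformly in $|z|\le1-\delta/2$.

\emph{(i)} \cite[Theorem 5.2]{AEK} Let the entries of $\sqrt NX$ be i.i.d.\ and centered, with variance one and bounded moments of all orders. No condition on $\E\chi^2$ is needed. For $N^{-1+\xi}\le\eta\le1$ we have $\max_{x,y}|G_{xy}|\prec1$, and
\begin{equation}\label{eq:offdiag}
|P_{ab}|+|\wt P_{ab}|+|B_{ab}|\prec(N\eta)^{-1/2}\qquad\text{for }a\ne b .
\end{equation}

\emph{(ii)} \cite[Theorem 3.1]{CESr} Let $X$ be a real or complex i.i.d.\ matrix as in Assumption~\ref{ass:chi}. For $N^{-2}\le\eta\le N$, and for $i\le cN$ with a small constant $c>0$,
\begin{equation}\label{eq:avlaw}
\langle P\rangle=\langle\wt P\rangle=m+\cO_\prec\Big(\frac1{N\eta}\Big),\qquad|\lambda_i^z-\gamma_i^z|\prec\frac1N .
\end{equation}
\end{theorem}

The second bound in \eqref{eq:avlaw} is the usual corollary of the averaged law off the imaginary axis; see \cite[Eq.~(7.4)]{CESc} and \cite[Lemma 5.1]{BYY}. Part (i) applies to every $X_s$.

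By the Ward identity, $|\partial_\eta G_{xy}|\le\max|G_{x'y'}|/\eta$. So $\eta\max|G_{xy}|$ increases with $\eta$, and for every $X_s$,
\begin{equation}\label{eq:entry}
\max_{x,y}|G_{xy}|\prec1+\frac1{N\eta}\qquad\text{for all }\eta\ge N^{-2}.
\end{equation}
Next, $\partial_\eta L_\eta=N\langle P\rangle$ and $L_N=N\log N+\cO_\prec(1)$. The function $\frac12\log((\eta+m)^2+|z|^2)-\frac12m^2$ has $\eta$-derivative $m$. It equals $\frac12(|z|^2-1)$ at $\eta=0$, and $\log N+\cO(N^{-2})$ at $\eta=N$. Integrating \eqref{eq:avlaw}, we get
\begin{equation}\label{eq:logdet}
\phi_\eta(z)=-\frac N2+N\eta\sqrt{1-|z|^2}+\cO_\prec(1)\qquad\text{for }N^{-2}\le\eta\le N^{-1/2}.
\end{equation}

\subsection{Small singular values: proof of Proposition \ref{prop:reg}}
The argument is the same for $X$ and $X_t$; the entries of $\sqrt NX_t$ have a density bounded by $N$. Let $\bm n_a$ be a unit vector annihilated by all rows of $Y$ except the $a$-th, chosen as a function of these rows. Put $d_a:=\|Y\bm n_a\|$. Applying $\bm u_1^*Y=\lambda_1\bm v_1^*$ to $\bm n_a$ gives
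\begin{equation}\label{eq:dist}
|\bm u_1(a)|\,d_a\le\lambda_1 .
\end{equation}

We start with a crude bound. Both $\bm u_1$ and $\bm n_a$ have a coordinate of modulus at least $N^{-1/2}$. Given the other rows, condition also on all entries of the $a$-th row but the one that multiplies such a coordinate of $\bm n_a$. The density bound and H\"older's inequality give $\Prob(d_a\le r)\le N^Cr^c$. By \eqref{eq:dist} and a union bound, the same holds for $\lambda_1$ with a larger $C$. Since $\lambda_N\le\|Y\|_\HS$, we conclude that
\begin{equation}\label{eq:loglambda}
\max_i|\log\lambda_i^z|\prec1 .
\end{equation}

Next we show that
\begin{equation}\label{eq:tail}
\Prob(\lambda_1\le r/N)\prec r+N^{-1/2},\qquad 0<r\le1 .
\end{equation}
Take $\eta=1/N$, and suppose that $\lambda_1\le r/N$ and $\max|G_{xy}|\le N^\xi$. Then $|\bm u_1(a)|^2\le2\eta\wt P_{aa}\le2N^{\xi-1}$ for all $a$. Hence $|\bm u_1(a)|^2\ge1/(2N)$ for at least $N^{1-\xi}/4$ indices $a$. For each of them \eqref{eq:dist} and the identity $\bm n_a=\eta^2H\bm n_a+BY\bm n_a$ give
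\begin{equation}\label{eq:good}
d_a\le2rN^{-1/2},\qquad\max_b|\bm n_a(b)|\le\max_b\Big(\sqrt{\eta P_{bb}}+|B_{ba}|d_a\Big)\le3N^{\xi-1/2}.
\end{equation}
Given $\bm n_a$, the variable $\sqrt Nd_a$ is distributed as $|\sum_b\chi_b\bm n_a(b)-\mathrm{const}|$ with i.i.d.\ $\chi_b$. The real or the imaginary part of this sum has variance at least $1/2$. By the Berry--Esseen theorem, the event \eqref{eq:good} has probability $\lesssim r+N^{\xi-1/2}$. Markov's inequality for the number of such $a$, together with \eqref{eq:entry}, proves \eqref{eq:tail}.

Finally, $2(L_{\eta_0}-L_0)=\sum_i\log(1+\eta_0^2/\lambda_i^2)$, and $\sum_i(1+N^2\lambda_i^2)^{-1}\prec1$ by \eqref{eq:entry}. So the terms with $\lambda_i>1/N$ add up to $\cO_\prec(\epsilon^2)$. There are $\cO_\prec(1)$ other terms, and each is $\prec\min(1,\eta_0^2/\lambda_1^2)$ by \eqref{eq:loglambda}. Therefore \eqref{eq:tail} yields
\[
\E(L_{\eta_0}-L_0)^2\prec\epsilon^4+\int_\epsilon^\infty\epsilon^4r^{-5}\,\Prob(\lambda_1\le r/N)\,\dif r\prec\epsilon=\theta^4 .
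\]
The second claim of the proposition now follows from \eqref{eq:logdet} at $\eta=\eta_0$. \qed

\subsection{Three elementary lemmas}
The first lemma uses subharmonicity to turn \eqref{eq:logdet} into a bound on derivatives.

\begin{lemma}\label{lem:cacc}
Let $D=D(\zeta,4N^{-1/2})$ with $|\zeta|\le1-\delta$, and let $N^{-1}\le\eta\le N^{-1/2}$. Then
\[
\int_D\big(|\nabla\phi_\eta|^2+\Tr P\wt P\big)\prec1 .
\]
\end{lemma}

\begin{proof}
Let $\omega\ge0$ be a smooth cut-off, equal to one on $D$ and supported in the doubled disk, with $\|\Delta\omega\|_1+N\|\omega\|_1\lesssim1$. By \eqref{eq:logdet} there is a constant $c_\eta$ such that $\phi:=\phi_\eta-c_\eta$ is $\cO_\prec(1)$ on the doubled disk. The same holds for $\sup|\phi|$, since $\phi$ is $N^3$-Lipschitz. As $\Delta\phi=\Delta L_\eta-2N$ and $\Delta L_\eta\ge0$,
\[
\int\omega\,\Delta L_\eta=\int\phi\,\Delta\omega+2N\int\omega\prec1,\qquad
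\int\omega|\nabla\phi|^2=\frac12\int\phi^2\Delta\omega-\int\omega\,\phi\,\Delta\phi\prec1 .
\]
By \eqref{eq:zderiv} this is the claim.
\end{proof}

The second lemma says that left singular vectors at $z$ are almost orthogonal to right singular vectors at $z'$, for a purely algebraic reason.

\begin{lemma}\label{lem:LR}
Let $N^{-1}\le\eta,\eta'\le1$ and $z\ne z'$. Then
\begin{equation}\label{eq:LR1}
\|BP'\|_\HS^2\le\Tr\wt HH'\prec\frac N{\min(\eta,\eta')\,|z-z'|^2},
\end{equation}
and the first inequality also holds for $z=z'$. Moreover,
\begin{equation}\label{eq:LR2}
|\langle\wt PB'\rangle|\prec\frac1{|z-z'|}\quad\text{if }\eta\lesssim\eta',\qquad\quad
|\langle B^*P'\rangle|\prec\frac1{|z-z'|}\quad\text{if }\eta'\lesssim\eta .
\end{equation}
\end{lemma}

\begin{proof}
Put $S:=\wt H^{1/2}H'^{1/2}$, so that $\Tr\wt HH'=\|S\|_\HS^2$. The matrices $\wt H^{1/2}Y$, $Y'H'^{1/2}$ and $\eta'H'^{1/2}$ are contractions. From $(z'-z)S=\wt H^{1/2}(Y-Y')H'^{1/2}$ we get
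\[
|z-z'|\,\|S\|_\HS\le\|H'^{1/2}\|_\HS+\|\wt H^{1/2}\|_\HS .
\]
Removing contractions in the same way gives
\[
\|BP'\|_\HS\le\|S\|_\HS,\qquad|\Tr\wt HB'|\le\|S\|_\HS\|\wt H^{1/2}\|_\HS,\qquad|\Tr B^*H'|\le\|S\|_\HS\|H'^{1/2}\|_\HS .
\]
It remains to use $\Tr\wt H\prec N/\eta$ and $\Tr H'\prec N/\eta'$, which follow from \eqref{eq:entry}.
\end{proof}

The third lemma is approximate integration by parts. We write $\nabla_{ab}^n$ for the collection of all derivatives of order $n$ in $X_{ab}$ and $\bar X_{ab}$.

\begin{lemma}\label{lem:stein}
Let $\Phi$ be a smooth function of a complex matrix, bounded by $N^C$ together with its first two derivatives. Suppose that $\sup_{|x|\le N^{-2/5}}|\nabla_{ab}^2\Phi(X+xE_{ab})|\prec M$ for a deterministic $M\ge1$. Then
\[
\E\,\bar X_{ab}\Phi=\frac1N\E(\partial_{ab}+\tau\bar\partial_{ab})\Phi+\cO_\prec(N^{-3/2}M),
\]
and the same holds with $(\bar X_{ab},\partial_{ab},\bar\partial_{ab})$ replaced by $(X_{ab},\bar\partial_{ab},\partial_{ab})$.
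\end{lemma}

\begin{proof}
Expand $\Phi$ to first order, and $\nabla_{ab}\Phi$ to order zero, around $X_{ab}=0$. Since $\E X_{ab}=0$, $\E|X_{ab}|^2=1/N$ and $\E\bar X_{ab}^2=\tau/N$, the main terms agree. Since $X_{ab}\prec N^{-1/2}$, the remainders are $\cO_\prec(N^{-3/2}M)$.
\end{proof}

In our applications $\nabla_{ab}^2\Phi$ is controlled by entries of resolvents with $\eta\ge\eta_0$. By \eqref{eq:entry} and the resolvent identity, the shift by $xE_{ab}$ changes these entries by $\cO_\prec(N^{-2/5}\max|G_{xy}|^2)$. This does not affect \eqref{eq:entry}, nor \eqref{eq:offdiag} for $\eta\sim k/N$. We therefore check the hypothesis of Lemma~\ref{lem:stein} only at $x=0$.

\section{Convexity of the expected log-determinant: Proof of Proposition \ref{prop:avg}}\label{sec:convex}

For $x\in\R^N$ and $w\ge0$ let $A:=\diag(\ee^{x_i/2})$ and
\[
\psi(x):=\E\log|\det(A+\Xi)|^2,\qquad h(x,w):=\sum_i\log(\ee^{x_i}+w)-w,\qquad\psi_0(x):=\max_{w\ge0}h(x,w).
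\]
In this section $\nabla$ and $\partial_i$ act on $x$.

\begin{lemma}\label{lem:psi}
We have $|\psi-\psi_0|\le2\log N+3$. The function $\psi$ is smooth and convex, and $0\le\partial_i\psi(x)\le\partial_l\psi(x)$ whenever $x_i\le x_l$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Expand $\det(A+\Xi)$ in the principal minors of $\Xi$. These are orthogonal in $L^2$, and a minor of size $n$ has second moment $n!$. Hence
\[
\E|\det(A+\Xi)|^2=\sum_{I\subset\{1,\dots,N\}}(N-|I|)!\prod_{i\in I}\ee^{x_i}=\int_0^\infty\ee^{h(x,w)}\,\dif w .
\]
Since $h(x,(1+\frac1N)w)\le\psi_0(x)+1-\frac wN$, the integral is at most $\ee(N+1)\ee^{\psi_0(x)}$. Now apply Jensen's inequality.

\emph{Lower bound.} Let $Z:=A+\Xi$ and $\varepsilon:=N^{-2}$. For $\bm p\in\C^N$, the vector $Z\bm p$ is Gaussian with mean $A\bm p$ and covariance $\|\bm p\|^2I$. Substitute $\bm q=\bm p/\sqrt{1+\|\bm p\|^2}$, so that $\dif\bm q=(1+\|\bm p\|^2)^{-N-1}\dif\bm p$. For every $w\ge0$ we get
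\begin{align*}
\E\frac1{\det(Z^*Z+\varepsilon)}&=\int_{\C^N}\E\,\ee^{-\|Z\bm p\|^2-\varepsilon\|\bm p\|^2}\frac{\dif\bm p}{\pi^N}
=\int_{\C^N}\frac{\ee^{-\|A\bm q\|^2-\varepsilon\|\bm p\|^2}}{(1+\|\bm p\|^2)^N}\frac{\dif\bm p}{\pi^N}\\
&\le\frac1\varepsilon\int_{\|\bm q\|<1}\ee^{-\|A\bm q\|^2}\frac{\dif\bm q}{\pi^N}
\le\frac1\varepsilon\int_{\C^N}\ee^{-\|A\bm q\|^2+w(1-\|\bm q\|^2)}\frac{\dif\bm q}{\pi^N}=\frac{\ee^{-h(x,w)}}\varepsilon .
\end{align*}
By Jensen's inequality, $\E\log\det(Z^*Z+\varepsilon)\ge\psi_0(x)-2\log N$. To remove $\varepsilon$, use $\log(1+r^2)\le r$:
\[
\log\det(Z^*Z+\varepsilon)-\log\det Z^*Z\le\sqrt\varepsilon\,\Tr|Z^{-1}|\le\sqrt\varepsilon\sum_a\|Z^{-1}\bm e_a\| .
\]
Here $1/\|Z^{-1}\bm e_a\|$ is the distance from the $a$-th row of $Z$ to the span of the others. Given those rows, it is the modulus of a shifted standard complex Gaussian. So $\E\|Z^{-1}\bm e_a\|\le\sqrt\pi$, and the lower bound follows.

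\emph{Convexity.} Allow $x\in\C^N$ in the definition of $\psi$. The result is smooth, being a Gaussian convolution in $A$, and plurisubharmonic, being an average of log-moduli of entire functions. By the unitary invariance of $\Xi$, it is symmetric and does not depend on $\Im x$. Its Levi form is then a quarter of its Hessian in $\Re x$, so $\psi$ is convex. A convex function that stays bounded above as $x_i\to-\infty$ is nondecreasing in $x_i$. Finally, monotonicity of $\nabla\psi$, applied to $x$ and to its image under the transposition $(i\,l)$, gives $(\partial_i\psi-\partial_l\psi)(x_i-x_l)\ge0$. If $x_i=x_l$, the two derivatives agree by symmetry.
\end{proof}

Convexity transfers the approximation from $\psi$ to its gradient. For $w>0$ put $\beta_i:=w/(\ee^{x_i}+w)$. Then $\partial_ih=1-\beta_i$ and $\partial_i^2h=-\partial_i\beta_i=\beta_i(1-\beta_i)$.

\begin{lemma}\label{lem:grad}
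Let $\log N\le\Lambda=o(w)$. Suppose that $|\sum_i\beta_i-w|\le\Lambda$ and $\sum_i\beta_i^2\gtrsim w$. If $y\in[-1,1]^N$ satisfies $\sum_iy_i^2\beta_i(1-\beta_i)\le\Lambda$, then $|y\cdot(\nabla\psi(x)-\nabla h(x,w))|\lesssim\Lambda$.
\end{lemma}

\begin{proof}
On the segment from $x$ to $x+y$, both $\beta_i$ and $1-\beta_i$ change by at most a factor $\ee$. So the values $\hat\beta_i$ at $x+y$ satisfy $\sum_i\hat\beta_i^2\gtrsim w$ and, by Cauchy--Schwarz,
\[
\Big|\sum_i\hat\beta_i-w\Big|\lesssim\Lambda+\sum_i|y_i|\beta_i(1-\beta_i)\lesssim\sqrt{\Lambda w}.
\]
Since $\log(1+r)\le r-r^2/4$ for $|r|\le1$, we get for $|s|\le1$ that
\[
h(x+y,(1+s)w)-h(x+y,w)=\sum_i\log(1+s\hat\beta_i)-sw\le C|s|\sqrt{\Lambda w}-cs^2w\lesssim\Lambda .
\]
The left side is concave in $s$, vanishes at $s=0$ and is negative at $s=1$, so it is negative for $s\ge1$. Together with Taylor's formula this gives
\[
\psi_0(x+y)\le h(x+y,w)+C\Lambda\le h(x,w)+y\cdot\nabla h(x,w)+C'\Lambda .
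\]
By Lemma~\ref{lem:psi},
\[
y\cdot\nabla\psi(x)\le\psi(x+y)-\psi(x)\le\psi_0(x+y)-h(x,w)+C\log N\le y\cdot\nabla h(x,w)+C''\Lambda .
\]
The same argument applies to $-y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
Fix $j$ and put
\[
w:=k(1-|\zeta_j|^2),\qquad x_i(z):=\log\frac{(N\lambda_i^z)^2}k,\qquad\bar x_i:=\log\frac{\pi^2i^2}{4w}.
\]
By the singular value decomposition and the unitary invariance of $\Xi$,
\begin{equation}\label{eq:W}
2W_j(z)=\psi(x(z))-h(x(z),w)-w .
\end{equation}
By Lemma~\ref{lem:psi} this is deterministically bounded by $N^3$.

Let $K:=N^\xi$ with a small $\xi>0$, and $d:=x(z)-x(z')$. With probability at least $1-N^{-D}$, for all $i$,
\begin{equation}\label{eq:rigid}
|x_i(z)-\bar x_i|+|x_i(z')-\bar x_i|\le K\Big(\frac1i+\frac iN\Big),\qquad|d_i|\le K\Big(\frac1i+N^{-1/4}\Big).
\end{equation}
Indeed, on $D_j$ we have $\gamma_i^z=\frac{\pi i}{2N}(1-|\zeta_j|^2)^{-1/2}(1+\cO(i/N+N^{-1/2}))$, and $N^{-1/2}\le1/i+i/N$. So the first bound follows from \eqref{eq:avlaw} for $N^{\xi/2}\le i\le cN$, and from \eqref{eq:loglambda} for the other $i$. It implies the second bound for $i\le N^{3/4}$. For larger $i$, use $\lambda_i\gtrsim i/N$ and Weyl's inequality $|\lambda_i^z-\lambda_i^{z'}|\le|z-z'|\lesssim N^{-1/2}$. The rest of the proof is deterministic.

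Let $x$ be in the convex hull of $x(z)$, $x(z')$ and $\bar x$. Then $x_i$ is nondecreasing in $i$, and $|x_i-\bar x_i|\le2$ for $K\le i\le N/K$. It follows that
\begin{equation}\label{eq:beta}
\beta_i\gtrsim1\ \text{ and }\ 1-\beta_i\lesssim K^2(i/w)^2\quad\text{for }i\le w,\qquad\quad\beta_i\lesssim K^2(w/i)^2\quad\text{for }i\ge w .
\end{equation}
In particular $\sum_i\beta_i^2\gtrsim w$. At $\bar x$ we have $\sum_i\beta_i=\sum_{i\le N}(1+(\pi i/2w)^2)^{-1}=w+\cO(1)$. Moving from $\bar x$ to $x$, and using $w\le N^{1/10}$, we get
\[
\Big|\sum_i\beta_i-w\Big|\lesssim1+K^3\sum_i\Big(\frac1i+\frac iN\Big)\min\Big(\frac iw,\frac wi\Big)^2\lesssim K^3 .
\]
Let $n:=\lceil\sqrt w\rceil$. We apply Lemma~\ref{lem:grad} with $\Lambda\sim K^3$ in two directions.

First take $y_i=\frac n{3K}d_i\bm1_{i>n}$. By \eqref{eq:rigid} and \eqref{eq:beta} we have $|y_i|\le1$ and
\[
\sum_iy_i^2\beta_i(1-\beta_i)\lesssim K^2\sum_i\Big(\frac w{i^2}+\frac w{\sqrt N}\Big)\min\Big(\frac iw,\frac wi\Big)^2\lesssim K^2 .
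\]
Hence $|\sum_{i>n}d_i\,\partial_i(\psi-h)|\lesssim K^4/n$.

Then take $y_i=\bm1_{n<i\le2n}$. By \eqref{eq:beta}, $\partial_ih=1-\beta_i\lesssim K^2/w$ for $i\le2n$, so the lemma applies and gives $\sum_{n<i\le2n}\partial_i\psi\lesssim K^3$. As $\partial_i\psi$ is nonnegative and nondecreasing in $i$, we get $|\partial_i(\psi-h)|\lesssim K^3/n$ for all $i\le n$. Also $\sum_{i\le n}|d_i|\lesssim K\log N$.

Altogether $|d\cdot\nabla(\psi-h)|\lesssim K^5/\sqrt w$ on the segment from $x(z')$ to $x(z)$. By \eqref{eq:W} this proves the proposition.
\end{proof}

\section{Two loop equations: Proof of Proposition \ref{prop:meso} and the overlap bound}\label{sec:loop}

\subsection{Proof of Proposition \ref{prop:meso}}
Let $\Phi:=\sum_j\int g_j\,\phi_{\eta_j}$. By \eqref{eq:logdet} and $\int g_j=0$ we have $\Phi\prec R/\theta$. Fix $j$ and $z\in D_j$, and take $\eta=\eta_j\sim k/N$. We apply Lemma~\ref{lem:stein} to each term of
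\[
\E\big[\Phi\Tr X^*\wt P\big]=\sum_{a,b}\E\big[\bar X_{ab}\wt P_{ab}\Phi\big].
\]

We first bound the error. Give the $a$-th index of each block of $G$ the \emph{label} $a$. By \eqref{eq:entry}, each term of $\nabla_{ab}^2(\wt P_{ab}\Phi)$ is $\cO_\prec(R/\theta)$. If $a\ne b$, each term also contains an entry of a resolvent whose two labels differ. This is clear for $\wt P_{ab}\nabla_{ab}^2\Phi$, and for $\nabla_{ab}\wt P_{ab}\nabla_{ab}\Phi$ since $\partial_{ab}L_\eta=\frac12B_{ba}$. Each term of $\nabla_{ab}^2\wt P_{ab}$ is a chain of three entries, which starts with the label $a$, ends with the label $b$, and exchanges the two labels at each of its two junctions. So one of the three entries has different labels. By \eqref{eq:offdiag} we gain a factor $k^{-1/2}$, and the total error is $\prec N^{-3/2}(N^2k^{-1/2}+N)R/\theta\lesssim\sqrt{N/k}\,R/\theta$.

For the main terms we use $X^*\wt P=\bar z\wt P+\eta B$ and \eqref{eq:deriv}, which gives $\sum_{a,b}\partial_{ab}\wt P_{ab}=-\Tr\wt P\Tr B$ and $\sum_{a,b}\bar\partial_{ab}\wt P_{ab}=-\Tr\wt P\bar B$. We obtain
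\begin{equation}\label{eq:loop1}
\begin{split}
\E\big[\Phi\,\langle\wt P\rangle(\Tr B+N\bar z)\big]={}&-\E\big[\Phi\big(\eta\Tr B+\tau\langle\wt P\bar B\rangle\big)\big]\\
&+\frac12\sum_{j'}\int g_{j'}(z')\,\E\big\langle\wt P(B'+\tau\bar B')\big\rangle\,\dif^2z'+\cO_\prec\Big(\sqrt{\frac Nk}\,\frac R\theta\Big),
\end{split}
\end{equation}
where $B'$ is taken at $(z',\eta_{j'})$. Here $\eta\Tr B\prec k\le\sqrt{N/k}$. In the real case, \eqref{eq:LR2} gives $\langle\wt P\bar B\rangle\prec1/|\Im z|$. By \eqref{eq:LR2}, \eqref{eq:norms} and \eqref{eq:sum}, the sum over $j'$ is $\cO_\prec(\sqrt N\theta^{-2})$, which is smaller than the error term. On the left side we use \eqref{eq:zderiv}, and $\langle\wt P\rangle=m+\cO_\prec(1/k)$ with $m\sim1$. Thus
\[
\big|\E\big[\Phi\,\nabla\phi_{\eta_j}(z)\big]\big|\prec\frac R\theta\bigg(\sqrt{\frac Nk}+\frac{\E|\nabla\phi_{\eta_j}(z)|}k+\frac\tau{|\Im z|}\bigg).
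\]
Lemma~\ref{lem:cacc} gives $\int_{D_j}\E|\nabla\phi_{\eta_j}|\prec N^{-1/2}$. Using \eqref{eq:norms} and \eqref{eq:sum} again, we conclude that
\[
\E\Phi^2=-\sum_j\int\cV_j\cdot\E\big[\Phi\,\nabla\phi_{\eta_j}\big]\prec\frac R\theta\Big(\frac R{\sqrt k}+\frac R{k\theta}+1\Big)\lesssim\theta^2R^2 .\qquad\qed
\]

\subsection{Overlaps of singular vectors}
Define
\[
\Ov(z,z'):=\sum_{i,l}\frac{|\langle\bm u_i^z,\bm u_l^{z'}\rangle|\,|\langle\bm v_i^z,\bm v_l^{z'}\rangle|}{(1+N\lambda_i^z)(1+N\lambda_l^{z'})},\qquad
\Upsilon(z):=1+\frac1{\sqrt N}\sum_\eta\E\Big[|\nabla\phi_\eta(z)|+(\Tr P\wt P)^{1/2}\Big].
\]
The last sum is over the \emph{dyadic} values $\eta=2^n/N$, $n\ge0$, with $\eta\le N^{-1/2}$. By Lemma~\ref{lem:cacc},
\begin{equation}\label{eq:Ups}
N\int_{D_j}\Upsilon\prec1,
\end{equation}
and $\Upsilon(\bar z)=\Upsilon(z)$ in the real case.

\begin{lemma}\label{lem:overlap}
We always have $\Ov(z,z')\prec1$. Suppose that $|z-z'|\ge N^{-1/2}$. In the real case, suppose also that $|\Im z|,|\Im z'|\ge N^{-1/2}$, and that either $z'=\bar z$ or $|z'-\bar z|\ge N^{-1/2}$. Then
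\[
\E\,\Ov(z,z')\prec\frac{\Upsilon(z)+\Upsilon(z')}{\sqrt N|z-z'|}.
\]
\end{lemma}

\begin{proof}
Summing over all dyadic $\eta\ge1/N$, we have $(1+N\lambda)^{-1}\lesssim N^{-1}\sum_\eta\eta/(\lambda^2+\eta^2)$. Therefore
\[
\Ov(z,z')\lesssim\frac1N\sum_{\eta,\eta'}\big(\langle PP'\rangle+\langle\wt P\wt P'\rangle\big).
\]
The two terms have the same law, because $X^\mt$ and $X$ do. Moreover $\sum_\eta\langle P\rangle\prec1$ and $\langle PP'\rangle\le\min(\langle P\rangle/\eta',\langle P'\rangle/\eta)$. This proves $\Ov\prec1$, and shows that the pairs with $\max(\eta,\eta')>N^{-1/2}$ contribute only $\cO_\prec(N^{-1/2})$. By symmetry, it remains to prove
\begin{equation}\label{eq:PP}
|z-z'|\,\E\langle PP'\rangle\prec\sqrt N\,\Upsilon(z')\qquad\text{for dyadic }N^{-1}\le\eta'\le\eta\le N^{-1/2}.
\end{equation}

We apply Lemma~\ref{lem:stein} to $\E\langle XPP'\rangle=N^{-1}\sum_{a,b}\E[X_{ab}(PP')_{ba}]$. Each term of $\nabla_{ab}^2(PP')_{ba}$ is a product of entries of $G$ and $G'$ and of one entry of $G\Pi G'$, where $\Pi$ is the projection onto the second block. By the Ward identity and \eqref{eq:entry}, this last entry is $\prec(\eta\eta')^{-1/2}\le N$. So the total error is $\cO_\prec(\sqrt N)$. With $XP=zP+\eta B^*$ and \eqref{eq:deriv}, we find
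\begin{equation}\label{eq:loop2}
\E\big[(z+\langle B'^*\rangle)\langle PP'\rangle\big]=-\E\big[(\eta+\langle P\rangle)\langle B^*P'\rangle\big]-\frac\tau{N^2}\E\Tr\big(P'B^\mt P+B'P'^\mt P\big)+\cO_\prec(\sqrt N).
\end{equation}
By \eqref{eq:zderiv}, $|\langle B'^*\rangle+z'|=|\nabla\phi_{\eta'}(z')|/N$, and $0\le\langle PP'\rangle\prec N$. Hence the left side equals $(z-z')\E\langle PP'\rangle+\cO_\prec(\sqrt N\Upsilon(z'))$. By \eqref{eq:LR2}, the first term on the right is $\prec1/|z-z'|\le\sqrt N$.

In the real case we use $\|P\|_\HS\prec N$, the first inequality in \eqref{eq:LR1}, and the fact that $H$ and $\wt H$ decrease in $\eta$. The second term on the right of \eqref{eq:loop2} is then
\[
\prec\frac1N\E\big(\|\bar BP'\|_\HS+\|B'\bar P'\|_\HS\big)\le\frac1N\E\Big[\big(\Tr\wt H(\bar z)H(z')\big)^{1/2}+\big(\Tr\wt H(z')H(\bar z')\big)^{1/2}\Big],
\]
with all matrices on the right taken at $\eta=1/N$. A trace whose two points are at distance at least $N^{-1/2}$ is $\cO_\prec(N^3)$ by \eqref{eq:LR1}. The only other possibility is $\bar z=z'$, and then the first trace equals $N^2\Tr P\wt P$ at $(z',1/N)$. In both cases the term is $\cO_\prec(\sqrt N\Upsilon(z'))$. This proves \eqref{eq:PP}.
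\end{proof}

We record the integrated form of the lemma. For $0\le s\le t$ and $\wt z:=\ee^{s/2}z$,
\begin{equation}\label{eq:Oint}
\iint|g(z)g(z')|\,\E\big[\Ov(z,\wt z')+\tau\Ov(\bar z,\wt z')\big]\prec\frac R{\theta^4},\qquad\quad
\tau\int|g(z)|\,\E\,\Ov\big(\wt z,\overline{\wt z}\,\big)\prec\frac1{\theta^2}.
\end{equation}
To see this, bound $|g_j|\lesssim N/\theta^2$ and note that $\wt z\in D_j$ on the support of $g_j$. There are $\cO(R)$ pairs $(j,j')$ for which $\zeta_{j'}$ is within $10N^{-1/2}$ of $\zeta_j$ or $\bar\zeta_j$, and for them we use $\Ov\prec1$. For all other pairs, and in the second integral, Lemma~\ref{lem:overlap} applies, and we conclude by \eqref{eq:Ups} and \eqref{eq:sum}.

\section{Adding a Gaussian component: Proof of Proposition \ref{prop:stab}}\label{sec:noise}

In this section $\eta=\eta_0$, $0\le s\le t$ and $\wt z=\ee^{s/2}z$. Let $B_s(z)$ be the matrix $B$ built from $X_s-z$. We first express its averages over the noise through the singular vectors of the original matrix.

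\begin{lemma}\label{lem:gauss}
There is a random variable $\Theta\prec k\epsilon^{-2}$ such that
\[
\E_\Xi B_s(z)=\sum_ic_i\,\bm v_i^{\wt z}(\bm u_i^{\wt z})^*\qquad\text{with}\qquad|c_i|\le\frac{N\Theta}{1+N\lambda_i^{\wt z}} .
\]
In the real case, moreover, $|\E_\Xi\Tr B_s(z)B_s(z)^\mt|\le2N^2\Theta^2\,\Ov(\wt z,\overline{\wt z}\,)$.
\end{lemma}

\begin{proof}
Fix $X$ and write $X-\wt z=U\diag(\lambda_i)V^*$. Then $X_s-z$ has the law of $UZV^*$, where $Z:=\ee^{-s/2}\diag(\lambda_i)+\sqrt{s'/N}\,\Xi$ and $s':=1-\ee^{-s}\le k/N$. In this proof $B$ and $\wt H$ are built from $Z$, so that $B_s(z)$ has the law of $VBU^*$. Put $p_i:=(\E_\Xi\wt H_{ii})^{1/2}$. Since $B^*B\le\wt H$, we have $\E_\Xi|B_{li}|^2\le p_i^2$ for all $l$.

Gaussian integration by parts in $B_{ii}=\sum_l\bar Z_{li}\wt H_{li}$, using \eqref{eq:deriv}, gives
\[
\ee^{-s/2}\lambda_ip_i^2=\E_\Xi\big[(1+s'\langle\wt H\rangle)B_{ii}\big]\le p_i\big(\E_\Xi(1+s'\langle\wt H\rangle)^2\big)^{1/2}.
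\]
Also $p_i\le1/\eta_0=N/\epsilon$. Hence $p_i\le N\Theta/(1+N\lambda_i)$ with
\[
\Theta:=\epsilon^{-1}+\ee^{s/2}\big(\E_\Xi(1+s'\langle\wt H\rangle)^2\big)^{1/2}.
\]
By \eqref{eq:entry} for $X_s$ we have $\langle\wt H\rangle\prec N\epsilon^{-2}$, so $\Theta\prec k\epsilon^{-2}$.

The law of $B$ is invariant under conjugation by diagonal unitary matrices. Thus $\E_\Xi B$ is diagonal, with $|c_i|=|\E_\Xi B_{ii}|\le p_i$. For the same reason, the only quadratic monomials in the entries of $B$ with nonzero mean are $B_{ii}B_{ll}$ and $B_{il}B_{li}$, and their means are bounded by $p_ip_l$. Therefore
\[
\big|\E_\Xi\Tr(VBU^*\bar UB^\mt V^\mt)\big|\le2\sum_{i,l}p_ip_l\,|(U^*\bar U)_{il}|\,|(V^\mt V)_{il}| .
\]
For real $X$, the columns of $\bar U$ and $\bar V$ are the singular vectors of $X-\overline{\wt z}$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
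Let $F^{(s)}(X):=\E_\Xi F(X_s)$. This real function solves the Ornstein--Uhlenbeck equation
\[
\partial_sF^{(s)}=\Re\sum_{a,b}\Big(\frac1N\partial_{ab}\bar\partial_{ab}-\bar X_{ab}\bar\partial_{ab}\Big)F^{(s)} .
\]
By \eqref{eq:logdet} we have $F\prec R/\theta$. By \eqref{eq:entry} for $X$ and $X_s$, both $\nabla_{ab}^nF$ and $\nabla_{ab}^nF^{(s)}$ are $\cO_\prec(\epsilon^{-n}R/\theta)$ for $1\le n\le3$. Apply Lemma~\ref{lem:stein} to $F\,\bar\partial_{ab}F^{(s)}$. The terms with $\partial_{ab}\bar\partial_{ab}F^{(s)}$ cancel, and we are left with
\begin{equation}\label{eq:flow}
\frac{\dif}{\dif s}\E\big[FF^{(s)}\big]=-\frac1N\Re\sum_{a,b}\E\Big[(\partial_{ab}F+\tau\bar\partial_{ab}F)\,\bar\partial_{ab}F^{(s)}+\tau F\,\bar\partial_{ab}^2F^{(s)}\Big]+\cO_\prec\Big(\frac{\sqrt NR^2}{\theta^2\epsilon^3}\Big).
\end{equation}
By \eqref{eq:deriv},
\[
\partial_{ab}F^{(s)}=\frac{\ee^{-s/2}}2\int g\;\E_\Xi(B_s)_{ba},\qquad\sum_{a,b}\partial_{ab}^2F^{(s)}=-\frac{\ee^{-s}}2\int g\;\E_\Xi\Tr B_sB_s^\mt ,
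\]
and the $\bar\partial_{ab}$-derivatives are the complex conjugates. The singular values of $B(z)=B_0(z)$ are $\lambda_i/(\lambda_i^2+\eta_0^2)\le2N\epsilon^{-1}/(1+N\lambda_i)$. So Lemma~\ref{lem:gauss} gives
\[
\big|\Tr B(z)\,\E_\Xi B_s(z')^*\big|\prec N^2k\epsilon^{-3}\,\Ov(z,\wt z').
\]
In the real case, the term with $\bar\partial_{ab}F$ has the same form with $z$ replaced by $\bar z$. For the term with $\bar\partial_{ab}^2F^{(s)}$ we use the second claim of Lemma~\ref{lem:gauss} and $F\prec R/\theta$. Inserting \eqref{eq:Oint} into \eqref{eq:flow}, we get
\[
\Big|\frac{\dif}{\dif s}\E\big[FF^{(s)}\big]\Big|\prec\frac{NkR}{\epsilon^3\theta^4}+\tau\frac{Nk^2R}{\epsilon^4\theta^3}+\frac{\sqrt NR^2}{\theta^2\epsilon^3}.
\]
We integrate over $0\le s\le t\le k/N$, and use \eqref{eq:param} and $R\le\sqrt N$:
\[
\big|\E\big[F(X)\big(F(X)-F(X_t)\big)\big]\big|\prec R\big(\theta^{-28}+\tau\theta^{-37}+\theta^{-20}\big).
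\]
The right side is $\lesssim\theta^2R^2$, because $R=\theta^{-30}$ when $\tau=0$ and $R=\theta^{-40}$ when $\tau=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} J.~Alt, L.~Erd\H{o}s, T.~Kr\"uger, \emph{Local inhomogeneous circular law}, Ann. Appl. Probab. \textbf{28} (2018).

\bibitem{BC} C.~Bordenave, D.~Chafa\"i, \emph{Around the circular law}, Probab. Surv. \textbf{9} (2012).

\bibitem{BCH} P.~Bourgade, G.~Cipolloni, J.~Huang, \emph{Fluctuations for non-Hermitian dynamics}, arXiv:2409.02902.

\bibitem{BYY} P.~Bourgade, H.-T.~Yau, J.~Yin, \emph{Local circular law for random matrices}, Probab. Theory Related Fields \textbf{159} (2014).

\bibitem{Cha} S.~Chatterjee, \emph{Superconcentration and related topics}, Springer, 2014.

\bibitem{CEHS} G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik, D.~Schr\"oder, \emph{Optimal lower bound on eigenvector overlaps for non-Hermitian ensembles}, J. Funct. Anal. \textbf{287} (2024).

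\bibitem{CEK} G.~Cipolloni, L.~Erd\H{o}s, O.~Kolupaiev, \emph{The eigenvalues of i.i.d.\ matrices are hyperuniform}, arXiv:2602.17628.

\bibitem{CESc} G.~Cipolloni, L.~Erd\H{o}s, D.~Schr\"oder, \emph{Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices}, Comm. Pure Appl. Math. \textbf{76} (2023).

\bibitem{CESr} G.~Cipolloni, L.~Erd\H{o}s, D.~Schr\"oder, \emph{Fluctuation around the circular law for random matrices with real entries}, Electron. J. Probab. \textbf{26} (2021).

\bibitem{CESm} G.~Cipolloni, L.~Erd\H{o}s, D.~Schr\"oder, \emph{Mesoscopic central limit theorem for non-Hermitian random matrices}, Probab. Theory Related Fields \textbf{188} (2024).

\bibitem{CEX} G.~Cipolloni, L.~Erd\H{o}s, Y.~Xu, \emph{Optimal decay of eigenvector overlap for non-Hermitian random matrices}, arXiv preprint (2024).

\bibitem{CL} G.~Cipolloni, B.~Landon, \emph{Maximum of the characteristic polynomial of i.i.d.\ matrices}, Comm. Pure Appl. Math. \textbf{78} (2025).

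\bibitem{FK} Y.~V.~Fyodorov, B.~A.~Khoruzhenko, \emph{On absolute moments of characteristic polynomials of a certain class of complex random matrices}, Comm. Math. Phys. \textbf{273} (2007).

\bibitem{Gir} V.~L.~Girko, \emph{The circular law}, Teor. Veroyatnost. i Primenen. \textbf{29} (1984).

\bibitem{Gri} R.~B.~Griffiths, \emph{A proof that the free energy of a spin system is extensive}, J. Math. Phys. \textbf{5} (1964).

\bibitem{KKP} A.~M.~Khorunzhy, B.~A.~Khoruzhenko, L.~A.~Pastur, \emph{Asymptotic properties of large random matrices with independent entries}, J. Math. Phys. \textbf{37} (1996).

\bibitem{LR} R.~Lachi\`eze-Rey, \emph{From smooth to discontinuous kernels: a variance transfer principle for hyperuniform processes}, arXiv:2606.22940.

\bibitem{Leb} T.~Lebl\'e, \emph{The two-dimensional one-component plasma is hyperuniform}, arXiv preprint (2021).

\bibitem{MO} A.~Maltsev, M.~Osman, \emph{Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries}, arXiv preprint (2023).

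\bibitem{RV} M.~Rudelson, R.~Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. \textbf{218} (2008).

\bibitem{TS} S.~Torquato, F.~H.~Stillinger, \emph{Local density fluctuations, hyperuniformity, and order metrics}, Phys. Rev. E \textbf{68} (2003).

\end{thebibliography}

\end{document}
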